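\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\Rot}{Rot}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\GP}{$\Gamma$-\textsc{Planarity}}
\renewcommand{\qed}{\hfill $\square$}

\begin{document}
\title{A Complexity Dichotomy for Planarity Testing with Synchronized Embedding Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study planarity testing when the circular orders of the edges around small groups of vertices must satisfy relations from a fixed finite set $\Gamma$. The relations are arbitrary. They are imposed together with the constraints of Synchronized Planarity and with switches, which make a synchronized choice between two given orders. We show that, for every $\Gamma$, the problem is either polynomial or NP-complete. It can be solved in $O(n^4)$ time if every Boolean relation expressible by a gadget is described by a 2SAT formula, and in $O(n^6)$ time if every such relation is described by linear equations over $\FF$. In all other cases it is NP-complete. As applications, we show that arbitrary lists of admissible orders can be handled at vertices of degree four but not at vertices of degree five, and we determine for which lists of row orders the matrices of a NodeTrix representation are a tractable constraint.
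\end{abstract}

\section{Introduction}

Many problems in graph drawing ask for a planar embedding whose \emph{rotations}, that is, the circular orders of the edges around the vertices, obey some constraints. Certain constraints can be handled efficiently, while others that look very similar make the problem NP-complete. So far, the two kinds have been told apart one problem at a time.

Gutwenger \emph{et al.}~\cite{gkm} test planarity in linear time when the admissible rotations of each vertex are described by a tree. Di Giacomo \emph{et al.}~\cite{dlprt} add a constraint that flips several vertices simultaneously. With it they solve NodeTrix planarity with fixed sides for clusters of size two, and they prove that clusters of size three make the problem NP-complete. They also observe that for larger clusters, as for clustered planarity, the gadget approach seems to run out. Clustered planarity was later settled by Fulek and T\'oth~\cite{ft}. Bl\"asius \emph{et al.}~\cite{bfr} recast the solution as \emph{Synchronized Planarity}, which combines simultaneous flips with \emph{pipes} that force two vertices to have opposite rotations. This problem can be solved in quadratic time, and it captures clustered planarity, simultaneous embedding of two graphs with a connected shared graph, and partially PQ-constrained planarity. On the negative side, Liotta \emph{et al.}~\cite{lrt} show NP-completeness when each vertex may choose among six trees. Besa \emph{et al.}~\cite{bdg} show it for $4$-modal embeddings of digraphs of degree seven, and for NodeTrix planarity with free sides and clusters of size two.

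These results raise a general question: which embedding constraints can be added to the known tractable ones, and what makes the others hard? We answer it for all constraints of bounded size. Let $\Gamma$ be any finite set of relations among rotations. The problem \GP{} extends Synchronized Planarity by the relations of $\Gamma$ and by \emph{switches}. A switch is like a synchronized flip of a vertex of bounded degree, except that its two rotations need not be mirror images. Our results are the following.

\begin{itemize}
\item For every $\Gamma$, \GP{} is either polynomial or NP-complete (Theorem~\ref{th:main}). The answer depends only on the Boolean relations that gadgets can express. If all of them are 2SAT formulas, or all of them are linear systems over $\FF$, the problem is polynomial; otherwise it is NP-complete. Hence two algorithms cover all the polynomial cases, and every hard case is hard by a local replacement reduction from a Boolean satisfiability problem.

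\item We give sufficient conditions for tractability that can be checked directly on $\Gamma$ (Theorem~\ref{th:closed}). In particular, Synchronized Planarity stays polynomial when further vertices of degree at most four carry arbitrary lists of rotations, whereas forbidding a single rotation at vertices of degree five is NP-complete (Corollary~\ref{co:degree}).

\item We characterize the lists of row orders for which NodeTrix matrices are a tractable constraint (Corollary~\ref{co:nodetrix}). The threshold of~\cite{dlprt} between sizes two and three reappears as a special case of the criterion.
\end{itemize}

To our knowledge, no classification of this generality was known for constrained planarity. Two points about its scope should be noted. Switches are part of the model, much as lists are part of conservative constraint satisfaction~\cite{b-cons}, and the hardness reductions may use them. Also, the general criterion quantifies over all gadgets, and we do not give a procedure that decides it.

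On the technical side, the hardness comes directly from Schaefer's theorem~\cite{s}, and the work lies in the algorithms. These do not follow from the dichotomy for constraint satisfaction~\cite{b-csp,z}, where a variable may occur in any number of constraints. In our setting a flip can be copied at will, but the rotation of a vertex of degree four or more in general cannot. The problem is thus closer to constraint satisfaction with two occurrences per variable~\cite{f,kkr}, and no polymorphism is available. (The counting version of that setting was recently classified~\cite{holant}, which does not settle the decision version.)

In the 2SAT case we adapt the argument of Baker and Pixley~\cite{bp} and the consistency algorithm of Feder and Vardi~\cite{fv}. In the linear case we add the constraints one at a time and exploit rectangularity, as in the algorithms for Mal'tsev constraints~\cite{bd,dr}. The missing Mal'tsev operation is replaced by a structural result on circular orders: every Boolean function computed by a gadget is a sum of functions of single rotations. This allows us to evaluate an exponential recursion in polynomial time, with a cache that works like the ``knows what it knows'' learner for linear functions~\cite{llws}.

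Section~\ref{se:prel} defines the problem. Section~\ref{se:gadgets} introduces gadgets, states the dichotomy, and proves its hardness part. The two algorithms are in Sections~\ref{se:bij} and~\ref{se:aff}, the applications are in Section~\ref{se:appl}, and Section~\ref{se:concl} lists open problems.

\section{Preliminaries}\label{se:prel}

Graphs may have parallel edges but no loops, and $n$ denotes the number of vertices plus edges. A \emph{rotation} on a finite set $U$ is a circular order of $U$, and $\Rot(U)$ is the set of all of them. We write rotations clockwise, as in $(a\,b\,c\,d)$, with capital letters standing for sequences. For a rotation $x$, we denote by $\bar x$ its reverse, by $x|_V$ its restriction to $V\subseteq U$, and by $x-e$ its restriction to $U\setminus\{e\}$. A subset of $U$ is an \emph{interval} of $x$ if its elements appear contiguously. Two elements are \emph{consecutive} if they form an interval, and a \emph{swap} exchanges two consecutive elements.

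An \emph{embedding} assigns to each vertex a rotation of its incident edges. It is \emph{planar} if a drawing without crossings realizes it. A \emph{dipole} consists of two vertices joined by parallel edges. Its planar embeddings are those in which the two ends have opposite rotations.

A \emph{relation} is a set $R\subseteq\Rot(U_1)\times\dots\times\Rot(U_r)$ with $|U_i|\ge3$ for all $i$. The coordinates are the \emph{ports} of $R$, and $|U_i|$ is the \emph{size} of the $i$-th port. A port of size three is a \emph{bit}: we identify its two rotations with $0$ and $1$, and we can negate it by renaming its elements. A relation is \emph{Boolean} if all its ports are bits. A \emph{switch} is a relation $\{(\sigma_0,0),(\sigma_1,1)\}$, where $\sigma_0$ and $\sigma_1$ are rotations on the same set, possibly equal.

Throughout the paper, $\Gamma$ is a fixed finite set of relations, called a \emph{language}, and $d\ge 3$ is the largest size of its ports. Hidden constants depend on $\Gamma$. An instance of \GP{} is a graph with constraints of the following kinds, where no vertex is used twice.
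\begin{itemize}
\item A \emph{pipe} consists of two vertices of the same degree and a bijection between their edges. Under the bijection, their rotations must be opposite.
\item A \emph{mirror constraint} consists of any number of vertices, each with a reference rotation. Either all of them have their reference rotation, or all have its reverse.
\item A \emph{local constraint} consists of a relation $R$, a vertex for each port $U_i$ of $R$, and a bijection between the edges of that vertex and $U_i$. The tuple of rotations must belong to $R$. Here $R$ is a member of $\Gamma$ or a switch whose ports have size at most $d$.
\end{itemize}
Pipes and mirror constraints may have any degree. An embedding is \emph{valid} if it is planar and satisfies all constraints, and the question is whether a valid embedding exists. The problem clearly belongs to NP. Instances without local constraints are exactly those of Synchronized Planarity.

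\begin{theorem}[Bl\"asius, Fink, and Rutter~\cite{bfr}]\label{th:bfr}
Instances without local constraints can be decided in $O(n^2)$ time.
\end{theorem}

The same bound holds if we also prescribe the rotations of some unconstrained vertices. Indeed, we can put these vertices into one new mirror constraint, since reversing all rotations preserves validity.

\section{Gadgets and the Dichotomy}\label{se:gadgets}

A \emph{gadget} is an instance of \GP{} with a list of \emph{terminals}. These are distinct vertices of degree between $3$ and $d$ that belong to no constraint. The gadget \emph{defines} the relation formed by the tuples of rotations that the terminals take in valid embeddings. Such relations are called \emph{definable}. For example, if we impose $R\in\Gamma$ on ends of disjoint dipoles, the other ends define the \emph{mirror image} of $R$, in which all rotations are reversed.

We use the following operations on relations.
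\begin{description}
\item[Project.] Forget some ports.
\item[Drop $e$.] On a port of size at least four, replace each rotation $x$ by $x-e$.
\item[Split at $J$.] On a port $U$, for $J\subset U$ with $2\le|J|\le|U|-2$, keep only the tuples in which $J$ is an interval. Replace the port by two smaller ports, holding the rotations obtained by contracting $J$ and by contracting $U\setminus J$ to a new element. These two rotations determine the original one.
\item[Select.] Given some ports and two assignments $a,b$ to them, keep only the tuples that agree with $a$ or with $b$. Replace these ports by one bit, which is $0$ for $a$ and $1$ for $b$. If $a=b$, the bit is free; projecting it away \emph{pins} the ports to $a$.
\item[Join.] In the product of two relations, require two ports to have opposite rotations under a given bijection, and project both away.
\end{description}

\begin{lemma}\label{le:closure}
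The definable relations are closed under these operations.
\end{lemma}
\begin{proof}
To project, remove terminals from the list. To join, take the disjoint union of the gadgets and add a pipe.

To drop or to split at a terminal $t$, add a dipole with ends $p,t'$ and edge set $U$, and a pipe between $t$ and $p$. Now $t'$ repeats the rotation of $t$. For a drop, detach $e$ from $t'$ and let it end at a new vertex of degree one; the new terminal is $t'$. For a split, replace $t'$ by two adjacent terminals, one taking the edges of $J$ and the other those of $U\setminus J$. Contracting the edge between them shows that the planar embeddings of this component correspond to those of the dipole in which $J$ is an interval.

To select, impose on each chosen terminal the switch between its two rotations, using an end of a new three-edge dipole as the bit. Add one more three-edge dipole. Put one of its ends, and the free ends of the other new dipoles, into a mirror constraint that makes all the bits equal. The remaining end is the new terminal. \qed
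\end{proof}

A Boolean relation is \emph{bijunctive} if it is closed under the coordinatewise majority of three tuples, or equivalently, if it is the solution set of a 2SAT formula. It is \emph{affine} if it is closed under the sum of three tuples, or equivalently, if it is the solution set of a linear system over $\FF$. We call $\Gamma$ \emph{bijunctive} (\emph{affine}) if all definable Boolean relations are bijunctive (affine).

\begin{theorem}\label{th:main}
Let $\Gamma$ be a language. \GP{} can be solved in $O(n^4)$ time if $\Gamma$ is bijunctive, and in $O(n^6)$ time if $\Gamma$ is affine. In every other case it is NP-complete.
\end{theorem}

The three statements are Lemmas~\ref{le:bij-alg}, \ref{le:aff-alg}, and~\ref{le:hard}. We begin with the last.

\begin{lemma}\label{le:hard}
If $\Gamma$ is neither bijunctive nor affine, \GP{} is NP-complete.
\end{lemma}
\begin{proof}
By Schaefer's theorem~\cite{s}, satisfiability of conjunctions of relations from a finite Boolean set is NP-complete unless the relations are all $0$-valid, all $1$-valid, all Horn, all dual Horn, all bijunctive, or all affine. Take a definable Boolean relation that is not bijunctive, one that is not affine, and the disequality relation, which is defined by a three-edge dipole. Disequality has none of the first four properties, so satisfiability for this set is NP-complete.

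Given a formula, take a disjoint copy of the appropriate gadget for each conjunct. For each variable, put the terminals that stand for its occurrences into a mirror constraint whose reference rotations encode $0$. The instance has a valid embedding if and only if the formula is satisfiable. \qed
\end{proof}

Both algorithms add the local constraints one at a time. Let $C_1,\dots,C_q$ be the relations of the local constraints of the instance. List their vertices starting with those of $C_1$, then those of $C_2$, and so on; there are $m\le n$ of them. For $0\le\ell\le q$, remove the constraints $C_{\ell+1},\dots,C_q$ and regard their vertices as terminals. Let $S_\ell$ be the relation defined by this gadget. Then
\begin{equation}\label{eq:step}
S_\ell=\{\,t : (c,t)\in S_{\ell-1}\text{ for some }c\in C_\ell\,\}\qquad(1\le\ell\le q),
\end{equation}
and the instance is positive if and only if $S_q\neq\emptyset$.

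An assignment of rotations to some ports of a relation is \emph{feasible} if it extends to a tuple of the relation. By Theorem~\ref{th:bfr}, feasibility for $S_0$ can be tested in $O(n^2)$ time. By~\eqref{eq:step}, a test for $S_\ell$ reduces to $O(1)$ tests for $S_{\ell-1}$. This recursion takes exponential time in general, and our task is to cut it short.

\section{Bijunctive Languages}\label{se:bij}

In this section $\Gamma$ is bijunctive.

\begin{lemma}\label{le:pairs}
An assignment is feasible for a definable relation if all its restrictions to at most two ports are feasible.
\end{lemma}
\begin{proof}
Otherwise, let $a$ be a minimal infeasible restriction, and project onto its ports. There are at least three of them. By minimality, for $i=1,2,3$ the relation contains a tuple that differs from $a$ only on the $i$-th port, where it has some value $b_i$. Select between $a_i$ and $b_i$ on each of these three ports separately, and pin the other ports to $a$. The resulting Boolean relation contains $100$, $010$, and $001$, but not their majority $000$. This contradicts Lemma~\ref{le:closure}. \qed
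\end{proof}

\begin{lemma}\label{le:bij-alg}
If $\Gamma$ is bijunctive, \GP{} can be solved in $O(n^4)$ time.
\end{lemma}
\begin{proof}
For $\ell=0,\dots,q$ we tabulate which assignments to at most two ports are feasible for $S_\ell$. The table for $S_0$ needs $O(m^2)$ applications of Theorem~\ref{th:bfr}. For $\ell\ge1$, an assignment $a$ is feasible for $S_\ell$ if and only if $(c,a)$ is feasible for $S_{\ell-1}$ for some $c\in C_\ell$. Since $(c,a)$ has $O(1)$ ports, Lemma~\ref{le:pairs} lets us read this from the previous table in constant time. The entry of the empty assignment in the last table is the answer. \qed
\end{proof}

\section{Affine Languages}\label{se:aff}

In this section $\Gamma$ is affine. We first study the definable relations and then describe the algorithm.

\subsection{The Structure of Definable Relations}

\begin{lemma}\label{le:odd}
Let $s_1,s_2,s_3$ be tuples of a definable relation $S$ such that, on every port, at least two of them agree. Then $S$ contains the tuple that takes, on every port, the value occurring an odd number of times.
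\end{lemma}
\begin{proof}
On each port separately, select between the at most two values that occur. The result is an affine Boolean relation, and the claimed tuple is encoded by the sum of the encodings of $s_1,s_2,s_3$. \qed
\end{proof}

Divide the ports of $S$ into two groups. The \emph{fiber} over an assignment $w$ to the second group is the set $\{p:(p,w)\in S\}$. By Lemma~\ref{le:odd}, if $(p,w)$, $(p',w)$, and $(p,w')$ are in $S$, then so is $(p',w')$. In other words, any two fibers are equal or disjoint. We refer to this property as \emph{rectangularity}.

The next two lemmas are specific to circular orders. Together they will let us shrink a port without restricting the other ports.

\begin{lemma}\label{le:adjacent}
Let $U$ be a port of a definable relation, and consider the fibers over the assignments to all the other ports. If one fiber contains two rotations that differ by a swap of $e$ and $u$, then every non-empty fiber contains a rotation in which $e$ and $u$ are consecutive.
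\end{lemma}
\begin{proof}
Let $F_0$ be the given fiber. Suppose that $F_1$ is a non-empty fiber in which $e$ and $u$ are never consecutive. Then $|U|\ge4$.

Assume first that $|U|=4$, say $F_0$ contains $(e\,u\,s\,r)$ and $(u\,e\,s\,r)$. By selecting, we may assume that the other ports are a single bit $z$, with fibers $F_0$ and $F_1$. We have $F_1\subseteq\{\beta,\bar\beta\}$, where $\beta=(e\,s\,u\,r)$. After dropping $s$, the fiber over $z=0$ contains both rotations of $\{e,u,r\}$. By rectangularity so does the fiber over $z=1$, and thus $F_1=\{\beta,\bar\beta\}$.

Let $\alpha\in F_0$. In any rotation of $U$, four of the six pairs are consecutive, so some pair is consecutive in both $\alpha$ and $\beta$. Splitting at this pair turns $U$ into two bits, and reversing a rotation negates both. Lemma~\ref{le:odd}, applied to $(\alpha,0)$, $(\beta,1)$, and $(\bar\beta,1)$, gives $\bar\alpha\in F_0$. Hence $F_0$ contains all four rotations in which $e$ and $u$ are consecutive. It contains no others, because it is disjoint from $F_1$.

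Thus every rotation of $U$ is allowed, and $z=1$ exactly when $u$ is opposite to $e$. Join two copies of this relation at $U$, with the bijection that exchanges $u$ and $s$. The two remaining bits tell whether $u$ is opposite to $e$ and whether $s$ is. They form the relation $\{00,01,10\}$, which is not affine, a contradiction.

Now let $U$ be arbitrary. Choose a minimal set $V$ with $\{e,u\}\subseteq V\subseteq U$ such that $e$ and $u$ are not consecutive in $x|_V$ for any $x\in F_1$. Then $|V|\ge4$. The two given rotations of $F_0$ restrict to $(e\,u\,s\,Z)$ and $(u\,e\,s\,Z)$, for some element $s$ and some non-empty sequence $Z$. By the minimality of $V$, there is $x\in F_1$ in which $e$ and $u$ become consecutive when $s$ is removed from $V$. So $x|_V$ is $(e\,s\,u\,Z')$ or $(u\,s\,e\,Z')$, where $Z'$ is a reordering of $Z$.

Drop the elements outside $V$. If $|Z|\ge2$, also split at the elements of $Z$, and count the port that records their order among the other ports. We obtain a port of size four. One of its fibers contains two rotations that differ by a swap of $e$ and $u$. The fiber coming from $x$ is non-empty, and $e$ and $u$ are never consecutive in it. This contradicts the first case. \qed
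\end{proof}

A function $f\colon T\to\FF$, where $T$ is a set of tuples, is \emph{definable} if its graph $\{(t,f(t)):t\in T\}$ is a definable relation.

\begin{lemma}\label{le:swap}
Let $f\colon D\to\FF$ be definable, where $\emptyset\ne D\subseteq\Rot(U)$. Suppose that for all $y\in D$ and $e\in U$ there is $y'\in D$ with $y'-e=y-e$ and $f(y')\ne f(y)$. Then two rotations of $D$ differ by a swap.
\end{lemma}
\begin{proof}
Suppose not. A \emph{move} of an element $w$ across $X$ is a pair of rotations $(w\,X\,Y)$, $(X\,w\,Y)$ in $D$ with different values of $f$. The same pair, in reverse order, is a move of $w$ across $Y$. Choose a move $(e\,J\,K)$, $(J\,e\,K)$ with $|J|$ minimum. Then $|X|,|Y|\ge|J|$ in every move. Since $D$ has no swap, $J=uJ'$ with $J'$ non-empty.

By hypothesis, $u$ has a move that starts from $(e\,J\,K)=(u\,J'\,K\,e)$. In this move $|X|>|J'|$ and $|Y|\ge2$. Hence $X=J'K_1$ and $Y=K_2\,e$, where $K=K_1K_2$ and both parts are non-empty.

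By splitting and pinning, restrict $D$ to the rotations in which $J'$, $K_1$, and $K_2$ are intervals with the given internal orders, and contract these intervals. Rename $e,u,J',K_1,K_2$ as $1,2,3,4,5$. We obtain a definable function, again called $f$, on a set $G$ of rotations of $\{1,\dots,5\}$. After negating $f$ if necessary, the two moves give
\[
A=(12345),\quad B=(14523),\quad C=(13425),\qquad f(A)=0,\quad f(B)=f(C)=1 .
\]
Two configurations cannot occur in $G$:
\begin{itemize}
\item[(i)] two members that differ by a swap of $1$ and $2$, because $D$ has no swap;
\item[(ii)] two members with different values that differ by a swap of $3$ with $1$ or with $2$, because this is a move across $J'$, which is shorter than $J$.
\end{itemize}
Call two members of $G$ \emph{$i$-partners} if they have different values and agree after dropping $i$. By rectangularity of the relation obtained by dropping $i$, if one member has an $i$-partner, then all members do. This holds for $i=1$ because of $A$ and $B$, and for $i=2$ because of $A$ and $C$.

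A $2$-partner of $B$ has value $0$ and is one of $(12453)$, $(14253)$, $(14532)$. The second forms configuration~(ii) with $C$, and the third with $B$. So $P=(12453)$ is in $G$, with value $0$.

A $1$-partner of $P$ has value $1$ and is one of $(21453)$, $(24153)$, $(24513)$. The first forms configuration~(i) with $P$, and the third forms configuration~(ii) with $P$. So $Q=(24153)$ is in $G$, with value $1$.

Now drop $3$. The fiber over the value $1$ contains $(1452)$, $(1425)$, and $(1524)$, which come from $B$, $C$, and $Q$. These are three of the four rotations in which $2$ and $5$ are consecutive. Splitting at $\{2,5\}$ and applying Lemma~\ref{le:odd} shows that the fiber contains the fourth as well. The first two differ by a swap of $2$ and $5$. By Lemma~\ref{le:adjacent}, the fiber over the value $0$ therefore also contains one of these four rotations. Hence some member of $G$ has a $3$-partner, and so all members do.

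A $3$-partner of $B$ is one of $(13452)$, $(14352)$, $(14532)$, and~(ii) excludes the first and the third. So $(14352)\in G$. A $3$-partner of $A$ is one of $(13245)$, $(12435)$, $(12453)$. The first is excluded by~(ii), and the third is $P$, which has the same value as $A$. So $(12435)\in G$. But $(12435)$ and $(14352)=(21435)$ form configuration~(i). \qed
\end{proof}

We can now prove the main structural result.

\begin{lemma}\label{le:additive}
Let $f\colon T\to\FF$ be definable, where $T\subseteq\Rot(U_1)\times\dots\times\Rot(U_r)$. There are $c\in\FF$ and functions $f_i\colon\Rot(U_i)\to\FF$ such that
\[
f(x_1,\dots,x_r)=c+f_1(x_1)+\dots+f_r(x_r)\qquad\text{for all }(x_1,\dots,x_r)\in T .
\]
\end{lemma}
\begin{proof}
We may assume $T\ne\emptyset$, and we use induction on $\sum_i(|U_i|-3)$. If all ports are bits, the graph of $f$ is an affine subspace, so $f$ is an affine function. Otherwise, assume $|U_r|\ge4$, and write the tuples of $T$ as $(p,y)$ with $y\in\Rot(U_r)$.

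If for some $e\in U_r$ the value $f(p,y)$ is determined by $(p,y-e)$, we drop $e$ and apply induction. So suppose that, for every $e$, some pair $(p,y-e)$ occurs with both values of $f$. By rectangularity, every pair $(p,y-e)$ that occurs does so with both values. Pin $p$ to any value that occurs in $T$. Lemma~\ref{le:swap} then shows that the fiber of $T$ over this value contains two rotations that differ by a swap, say of $e$ and $u$. By Lemma~\ref{le:adjacent}, for \emph{every} $p$ that occurs in $T$ there is a rotation $y_p$ such that $(p,y_p)\in T$ and $e,u$ are consecutive in $y_p$.

Split $U_r$ at $\{e,u\}$. The new ports have sizes $|U_r|-1$ and $3$, so induction applies. We get functions $h(p)=c+\sum_{i<r}f_i(x_i)$ and $h'$ such that $f(p,y)=h(p)+h'(y)$ on those tuples of $T$ in which $e$ and $u$ are consecutive.

Let $(p,y)$ and $(p',y)$ be any two tuples of $T$ with the same last entry. Apply Lemma~\ref{le:odd} to the graph of $f$ at $(p,y)$, $(p',y)$, and $(p,y_p)$. It gives $(p',y_p)\in T$ and
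\[
f(p,y)+f(p',y)=f(p,y_p)+f(p',y_p)=h(p)+h(p').
\]
Thus, on all of $T$, the sum $f(p,y)+h(p)$ depends only on $y$. We take it as $f_r(y)$. \qed
\end{proof}

\subsection{The Testing Algorithm}

For an assignment $p$ to $j$ ports, let $\chi(p)$ be the following vector over $\FF$. It has one coordinate equal to $1$, and for each port and each rotation of that port it has a coordinate telling whether $p$ takes that rotation. Its length is $O(j+1)$. Lemma~\ref{le:additive} says that every definable function $f$ is a linear function of $\chi$ on its domain.

\begin{lemma}\label{le:span}
Let $S$ be a definable relation with more than $j$ ports. For a feasible assignment $p$ to the first $j$ ports, let $F(p)$ be the set of rotations $a$ of port $j+1$ such that $(p,a)$ is feasible. If $p,p_1,\dots,p_k$ are feasible, $F(p_1)=\dots=F(p_k)=A$, and $\chi(p)$ is in the span of $\chi(p_1),\dots,\chi(p_k)$, then $F(p)=A$.
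\end{lemma}
\begin{proof}
Project onto the first $j+1$ ports, so that the sets $F(\cdot)$ are fibers. Suppose $F(p)\ne A$, and pick $a\in A$ and $b\in F(p)$. By rectangularity, no fiber contains both $a$ and $b$. Selecting between $a$ and $b$ on the last port therefore gives the graph of a definable function $f$, with $f(p_i)=0$ for all $i$ and $f(p)=1$. This is impossible, because $f$ is linear in $\chi$. \qed
\end{proof}

\begin{lemma}\label{le:aff-alg}
If $\Gamma$ is affine, \GP{} can be solved in $O(n^6)$ time.
\end{lemma}
\begin{proof}
A \emph{prefix} of $S_\ell$ is an assignment to an initial segment of its ports. We describe a procedure $\textsc{Test}(\ell,t)$ that decides whether a prefix $t$ of $S_\ell$ is feasible. For $\ell=0$ it applies Theorem~\ref{th:bfr}. For $\ell\ge1$ it is called only when $S_1,\dots,S_\ell$ are known to be non-empty.

For each $\ell\ge1$, each $j$, and each non-empty set $A$ of rotations of port $j+1$ of $S_\ell$, we store a subspace $V(\ell,j,A)$. It is initially $\{0\}$ and is kept throughout the run. It will always be spanned by vectors $\chi(p)$ of feasible prefixes $p$ of $S_\ell$ with length $j$ and $F(p)=A$.

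For $\ell\geq 1$, the procedure scans $t$ from left to right. Let $p$ consist of the first $j$ entries of $t$, which are already known to be feasible. We determine $F(p)$ as follows.
\begin{enumerate}
\item If $\chi(p)\in V(\ell,j,A)$ for some $A$, then $F(p)=A$ by Lemma~\ref{le:span}.
\item Otherwise we have a \emph{miss}. We call $\textsc{Test}(\ell-1,(c,p,a))$ for all $c\in C_\ell$ and all rotations $a$ of port $j+1$. Each $(c,p,a)$ is a prefix of $S_{\ell-1}$, and by~\eqref{eq:step} the answers give $F(p)$. We then add $\chi(p)$ to $V(\ell,j,F(p))$.
\end{enumerate}
If the next entry of $t$ is not in $F(p)$, the answer is negative. If the scan reaches the end of $t$, the answer is positive.

The main loop goes through $\ell=1,\dots,q$. It decides whether $S_\ell\ne\emptyset$ by calling $\textsc{Test}(\ell-1,c)$ for all $c\in C_\ell$, and it rejects at the first empty relation. (If $q=0$, Theorem~\ref{th:bfr} applies directly.)

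Each miss increases the dimension of a stored subspace. For a fixed $\ell$ there are $O(m)$ subspaces, each of dimension $O(m)$. Hence there are $O(m^2)$ misses at level $\ell$ in the whole run, however many calls this level receives. A miss makes $O(1)$ calls to the level below, so every level receives $O(m^2)$ calls. We keep the bases in echelon form. Apart from its recursive calls, a call at a level $\ell\ge1$ then performs $O(m)$ membership tests and insertions, each in $O(m^2)$ time. The total time is $O(q\,m^5+m^2n^2)=O(n^6)$. \qed
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Applications}\label{se:appl}

We now identify explicit languages on both sides of the dichotomy. Let $g$ be either the majority or the sum of three bits. The \emph{orientation} of a triple $(a,b,c)$ in a rotation is $1$ if the three elements appear in this circular order, and $0$ otherwise. Given three rotations on the same set, apply $g$ to the three orientations of every triple. If the results are the orientations of some rotation, we call that rotation the \emph{combination} of the three; otherwise the combination is \emph{undefined}. Since $g$ commutes with negation, combination commutes with reversal. It also commutes with restriction, and it is defined whenever two of the three rotations coincide.

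A relation is \emph{closed under $g$} if, for any three of its tuples, the combination is defined on every port and the resulting tuple is in the relation. Switches and mirror constraints are closed under both operations.

Consider three rotations on a set of size four. If they share a consecutive pair, splitting at it describes each of them by two bits, and every orientation is one of these bits or its negation. The combination is then defined, and for the majority it is one of the three rotations. If they share no consecutive pair, no two of them are equal or opposite. They are then the three ways of inserting one element into a fixed rotation of the others. Read from that element they are $abc$, $bca$, and $cab$, so their majority is undefined.

\subsection{Combining Three Embeddings}

We use the following known facts. The first is standard, the second describes SPQR-trees~\cite{dt}, and the third is the operation \texttt{EncapsulateAndJoin} of~\cite{bfr}, whose correctness proof leaves all other rotations unchanged.
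\begin{itemize}
\item[(F1)] An embedding is planar if and only if it is planar on every block and, at every vertex, no two edges of one block alternate with two edges of another block.
\item[(F2)] The planar embeddings of a block are obtained by independently flipping its R-nodes and ordering the virtual edges of its P-nodes. Any three edges of the block at a vertex lie in three distinct virtual edges of one P- or R-node, which determine their orientation. Moreover, let $u$ have degree $k\ge4$ and not be a cut-vertex. Then either some set of between $2$ and $k-2$ edges is an interval at $u$ in all planar embeddings, or $u$ is a pole of a P-node with $k$ virtual edges, each containing one edge of $u$.
\item[(F3)] A pipe between two cut-vertices can be replaced, together with its two ends, by pipes of smaller degree between new vertices. The valid embeddings of the old and the new instance induce the same tuples of rotations on the remaining vertices.
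\end{itemize}
The case distinction in the next proof follows that of the algorithm in~\cite{bfr}.

\begin{lemma}\label{le:combine}
Let $\mathcal E_1,\mathcal E_2,\mathcal E_3$ be valid embeddings of an instance whose only constraints are pipes. Let $O$ and $L$ be sets of vertices that belong to no pipe. Suppose that the combination of the three rotations is defined at every vertex of $O$, and that every vertex of $L$ has degree four and an undefined combination. Then some valid embedding gives every vertex of $O$ its combination and every vertex of $L$ one of its three rotations.
\end{lemma}
\begin{proof}
We use induction on the multiset of the degrees of the pipes, in the well-founded order in which an element may be replaced by any number of smaller ones.

Assume first that there are no pipes. For each R-node, apply $g$ to its three flips. If a P-node has a pole in $O$, the combination of its three orders is defined, and we use it. Every other P-node is ordered as in $\mathcal E_1$. By (F2), any three edges of one block at a vertex of $O$ now have their combined orientation. Two pairs $\{a,b\}$ and $\{c,c'\}$ do not alternate exactly when $(a,b,c)$ and $(a,b,c')$ have the same orientation, and $g$ preserves this equality. So we can give every vertex of $O$ its combination without violating (F1).

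Let $v\in L$; its three rotations share no consecutive pair. If $v$ is not a cut-vertex, by (F2) it is a pole of a P-node with four virtual edges. The other pole is not in $O$, since otherwise the combination at $v$ would be defined. Thus $v$ has its rotation from $\mathcal E_1$. If $v$ is a cut-vertex, at most one block contains three of its edges. Their chosen orientation agrees with some $\mathcal E_i$, and we give $v$ its rotation from $\mathcal E_i$; if there is no such block, any $i$ works. At all remaining cut-vertices we place the blocks one after another. By (F1) the result is planar.

Now let $(u,u')$ be a pipe of maximum degree $k$. We apply the first of the following cases that holds.

\smallskip\noindent\textbf{The combination at $u$ is defined.}
Then the combination at $u'$ is defined and opposite to it. Delete the pipe and add $u$ and $u'$ to $O$. This covers $k\le3$.

\smallskip\noindent\textbf{A set $J$ with $2\le|J|\le k-2$ is an interval at $u$ in all three embeddings.}
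Replace $u$ by two adjacent vertices, one taking the edges of $J$ and one taking the others. Do the same at $u'$, and replace the pipe by two pipes of smaller degree. The three embeddings extend to the new instance. Apply induction and contract the two new edges.

\smallskip\noindent\textbf{Both $u$ and $u'$ are cut-vertices.}
Apply (F3) and induction.

\smallskip\noindent\textbf{One end, say $u$, is not a cut-vertex.}
By (F2), $u$ is a pole of a P-node with $k$ virtual edges; let $v$ be the other pole. The rotation of $u$ is the reverse of the order of the virtual edges around $v$. Hence $v\notin O$, as the first case does not hold. By reordering the virtual edges, and placing the blocks at $v$ one after another, we can give $u$ any rotation while changing no rotation other than those of $u$ and $v$.

If $v$ is neither in a pipe nor in $L$, delete the pipe, apply induction, and reorder so that $u$ matches $u'$. Otherwise $v$ has degree exactly $k$, by the choice of $k$ or because $4\le k\le\deg(v)=4$. So the rotations of $u$ and $v$ determine each other, and three possibilities remain.
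\begin{itemize}
\item If $v=u'$, delete the pipe, apply induction, and reorder as in $\mathcal E_1$.
\item If $v$ is in another pipe $(v,v')$, then $u'$ and $v'$ have opposite rotations under the composed bijection in every valid embedding. Replace the two pipes by the pipe $(u',v')$, apply induction, and reorder so that $u$ matches $u'$. Then $v$ matches $v'$.
\item If $v\in L$, delete the pipe and replace $v$ by $u'$ in $L$. By induction, $u'$ gets its rotation from some $\mathcal E_i$. Reorder as in $\mathcal E_i$. \qed
\end{itemize}
\end{proof}

\begin{theorem}\label{th:closed}
If every relation of $\Gamma$ is closed under majority or consists of a single port of size four, then $\Gamma$ is bijunctive. If every relation of $\Gamma$ is closed under sum, then $\Gamma$ is affine.
\end{theorem}
\begin{proof}
Let $g$ be the operation in question. Take a gadget whose terminals are bits, and three of its valid embeddings. In the majority case, let $L$ consist of the vertices that carry a single-port relation of size four and have an undefined combination. In the sum case, let $L=\emptyset$. Let $O$ consist of the terminals and of all other vertices in mirror or local constraints.

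Apply Lemma~\ref{le:combine} to the graph with its pipes only. The resulting embedding satisfies every constraint that is closed under $g$. In the majority case it also satisfies the single-port relations of size four, since each of their vertices gets one of its three rotations. So it is a valid embedding of the gadget, and its terminals carry the result of applying $g$ to the three given tuples. \qed
\end{proof}

In particular, switches alone never make the problem hard. We may also add either 2SAT clauses or linear equations of bounded length on the flips, though in general not both.

\subsection{Lists of Rotations and NodeTrix Matrices}

A relation with a single port is a list of admissible rotations for one vertex.

\begin{corollary}\label{co:degree}
If $\Gamma$ consists of lists for vertices of degree at most four, \GP{} can be solved in $O(n^4)$ time. If $\Gamma$ contains a list that forbids exactly one rotation of a vertex of degree five, \GP{} is NP-complete.
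\end{corollary}
\begin{proof}
Lists for degree three are closed under majority, so the first claim follows from Theorems~\ref{th:main} and~\ref{th:closed}. For the second, the mirror image of the list is definable and misses one rotation, say $(12345)$. Splitting at $\{1,2\}$ and then at $\{3,4\}$ gives a relation on three bits with exactly seven tuples. Such a relation is neither bijunctive nor affine. \qed
\end{proof}

In NodeTrix planarity with fixed sides~\cite{dlprt}, each cluster of a graph is drawn as a square matrix whose rows and columns follow the same linear order $\pi$ of its vertices. Every edge between clusters must reach a prescribed side of the matrix, at the row or column of its end-vertex, and no crossings are allowed. Suppose that each cluster of size $k\ge2$ comes with a non-empty list $\Pi$ of admissible orders.

As is done in~\cite{dlprt} for $k=2$, replace the cluster by a tree. Its center is adjacent to four side vertices, and each side vertex is adjacent to $k$ further vertices, to which the edges of the graph are attached. Let $M_\Pi$ be the following relation on the center and the side vertices. The center has the rotation (top, right, bottom, left). For some $\pi\in\Pi$, the top and right vertices have the rotation $(c\,\pi)$, and the bottom and left vertices have its reverse, where $c$ is the edge to the center. Walking around the tree meets the attachment vertices in the same order as walking around the matrix. Hence a valid embedding exists exactly when there is a planar NodeTrix representation that respects the lists.

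\begin{corollary}\label{co:nodetrix}
Let $\Gamma$ be a finite set of relations $M_\Pi$. If all of them are closed under majority, or all are closed under sum, then \GP{} is polynomial, and so is NodeTrix planarity with fixed sides and these lists. Otherwise \GP{} is NP-complete.
\end{corollary}
\begin{proof}
The first claim follows from Theorems~\ref{th:main} and~\ref{th:closed}. For the second, take $\binom{k+1}{3}$ copies of the mirror image of $M_\Pi$, and join the top port of each copy to the bottom port of the next. All copies must then use the same order $\pi$. From the right port of each copy, drop all elements except one triple, using a different triple each time. Project the other ports away. Up to negation, the resulting Boolean relation lists the orientations of all triples in $(c\,\pi)$, for $\pi\in\Pi$. It is closed under $g$ only if $M_\Pi$ is. So $\Gamma$ is neither bijunctive nor affine. \qed
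\end{proof}

A list of two orders is closed under both operations, while the list of all six orders of three elements is closed under neither. This matches the threshold found in~\cite{dlprt}. Long lists can be tractable too. The $2^{k-1}$ leaf orders of a rooted binary tree are closed under both operations, because the orientation of each triple is given by the flip of one node. Any sublist described by a 2SAT formula on these flips is closed under majority, and any sublist described by linear equations is closed under sum.

\section{Conclusions and Open Problems}\label{se:concl}

We have classified the complexity of planarity testing under arbitrary rotation constraints of bounded size, in the presence of pipes, mirror constraints, and switches. Although rotations are not Boolean variables and cannot be copied, the complexity is determined by the Boolean relations that gadgets express. The only tractable cases, unless P${}={}$NP, are those corresponding to 2SAT and to linear algebra over $\FF$. Several questions remain.

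\begin{enumerate}
\item Is it decidable whether a given language is bijunctive or affine? A computable bound on the size of a smallest gadget violating either property would suffice.
\item Does the dichotomy hold without switches? The main obstacle is to prove Lemma~\ref{le:odd} when two rotations of a port have no non-trivial interval in common.
\item What is the classification without pipes, or without mirror constraints? The algorithms still apply, but our hardness proofs may not, and planarity is known to create further tractable cases in Boolean constraint satisfaction~\cite{kkr}.
\item Can the running times be reduced, and can the classification be extended to natural families of constraints of unbounded degree?
\end{enumerate}

\end{document}
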